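\documentclass{scrartcl}
\setkomafont{disposition}{\normalfont\bfseries}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Dense sphere packings with exponentially many contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for all large $n$ there is a periodic sphere packing in $\R^n$ of density at least $n2^{-n}/4000$ in which every ball touches at least $e^{n/250}$ others.
\end{abstract}

\section{Introduction}

Let $X\subset\R^n$ be a set whose points are at mutual distance at least $1$. The open balls of diameter $1$ centered at these points form a \emph{sphere packing}, and we identify the packing with $X$. Two points at distance exactly $1$ form a \emph{contact}. The contacts are the edges of the \emph{contact graph} of $X$. A packing is \emph{periodic} if it is a finite union of translates of a lattice. Its \emph{density} is then the fraction of space that its balls cover. We write $\Delta_n$ for the supremum of the densities of packings in $\R^n$.

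Viazovska \cite{V} proved that the $E_8$ lattice attains $\Delta_8$, and the Leech lattice attains $\Delta_{24}$ \cite{CKMRV}. These two packings also have as many contacts as possible: each ball touches $240$ or $196560$ others, respectively. Can high density and a very large number of contacts occur together in high dimensions? Torquato and Stillinger \cite{TS} conjectured that there are packings exponentially denser than Minkowski's bound $2^{-n}$, and their hypothetical packings have exponentially many contacts per ball.

So far the two properties have been obtained separately. Rogers \cite{R} proved $\Delta_n\ge cn2^{-n}$. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} gained a factor $\log n$. Klartag \cite{K} reached $cn^22^{-n}$, and a further factor $\log\log n$ is obtained in \cite{GGS}. None of these arguments produces exponentially many contacts.

In the other direction, Alon \cite{A} constructed finite packings in which every ball has $2^{\sqrt n}$ contacts. The codes of Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV} give finite packings with $2^{cn}$ contacts per ball. For lattices an exponential bound is open, since the proposed constructions are invalid \cite{BGS}; bounds of the form $e^{c\sqrt n}$ are proved in \cite{LK,BHLS}. We know of no earlier packing with exponentially many contacts at every ball and density at least $2^{-n-o(n)}$. Our main result is

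\begin{theorem}\label{thm:main}
For all sufficiently large $n$ there is a periodic sphere packing in $\R^n$ of density at least $n2^{-n}/4000$ in which every ball touches at least $e^{n/250}$ others.
\end{theorem}

One can also come close to the optimal density, whatever its value is.

\begin{theorem}\label{thm:opt}
There is a constant $k_0$ such that, whenever $k_0\le k\le n/2$, there is a periodic sphere packing in $\R^n$ of density at least
\[
\Big(\frac{k}{11n}\Big)^{k/2}\Delta_n
\]
in which every ball touches at least $e^{k/250}$ others. In particular, for every $\varepsilon>0$ there is $c>0$ such that for all large $n$ some packing of density at least $e^{-\varepsilon n}\Delta_n$ has at least $e^{cn}$ contacts at every ball.
\end{theorem}

These results fall short of the central problems of the subject. They give no new bound on $\Delta_n$, and they do not settle the question of exponential kissing numbers for lattices.

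The plan is as follows. Section~2 describes the strategy and reduces Theorem~\ref{thm:main} to two propositions. Section~3 recalls some facts about curves over finite fields. Section~4 constructs a finite packing with many contacts and shows that pieces of it fit into every set that is not too small. Section~5 assembles these pieces into a dense packing.

\section{Packing by clusters}

Call a finite nonempty packing a \emph{cluster}. We need a cluster with many contacts but not too many points.

\begin{proposition}\label{prop:cluster}
For all large $n$ there is a cluster $C\subset\R^n$ with $|C|\le e^{0.182n}$ whose contact graph has average degree at least $e^{0.00503n}$.
\end{proposition}

The construction follows the idea of \cite{ABV}, which counts the words of an algebraic geometry code that meet the designed distance. We replace their binary inner code by the $276$ equiangular lines in $\R^{23}$.

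The new step turns any such cluster into a dense packing. Throughout the paper we put
\[
\theta=e^{-n/1000}.
\]

\begin{proposition}\label{prop:transfer}
Let $n$ be large, and let $C\subset\R^n$ be a cluster with $|C|\le e^{0.182n}$ and average degree $K>0$. Then there is a periodic packing in $\R^n$ of density at least
\[
\tfrac13\big(\log(1/\theta)-1\big)2^{-n}
\]
in which every point has at least $K\theta/10$ contacts.
\end{proposition}

The two propositions imply Theorem~\ref{thm:main}, because $(n/1000-1)/3\ge n/4000$ and $e^{0.00403n}/10\ge e^{n/250}$ for large $n$.

Let us explain the proof of Proposition~\ref{prop:transfer}. A packing is an independent set in the graph joining points at distance less than $1$, and this graph has few triangles. Krivelevich, Litsyn and Vardy \cite{KLV} used this observation to obtain density $cn2^{-n}$. Shearer's argument for triangle-free graphs \cite{S} builds an independent set one vertex at a time, controlling a potential that depends on the size and average degree of the remaining graph.

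Points added one at a time need not have any contacts. We therefore use a continuous version of Shearer's method, arranged so that the favorable choices at each step fill at least a fraction $\theta/2$ of space. Every set of this size contains a piece of a congruent copy of $C$ with large minimum degree. We add that whole piece at once. The bound on $|C|$ makes the interaction between its points negligible in the potential.

\section{Curves over finite fields}

Let $\mathcal X$ be a smooth projective geometrically irreducible curve of genus $g$ over $\F_q$. For a line bundle $\mathcal L$ of degree $m\ge0$, the space $H^0(\mathcal L)$ has dimension at most $m+1$, and a nonzero section has at most $m$ zeros. If $S$ is a set of $m$ rational points and $\mathcal O(S)\cong\mathcal L$, then some section of $\mathcal L$ vanishes exactly on $S$.

By Weil's theorem, the number $h$ of isomorphism classes of line bundles of degree $m$ over $\F_q$ satisfies
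\begin{equation}\label{eq:h}
h\le(1+\sqrt q)^{2g}.
\end{equation}

We use the following theorem of Ihara \cite{I} and Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}. Fix a prime $p$ and let $\ell\to\infty$ through the other primes. The reduction modulo $p$ of the modular curve $X_0(\ell)$ has genus $(1+o(1))\ell/12$ and at least $(p-1-o(1))\ell/12$ points over $\F_{p^2}$.

Take $p=23$ and $q=529$. The ratio of consecutive primes tends to $1$. Hence for every large $N$ there is a curve over $\F_q$ with at least $N$ rational points and
\begin{equation}\label{eq:g}
g\le(1+o(1))N/22.
\end{equation}

\section{Clusters with many contacts}

First we construct the cluster.

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
There are $276$ lines in $\R^{23}$ with common angle $\arccos(1/5)$; see \cite{LS}. Let $Q$ be the set of the $552$ unit vectors on these lines. Each has inner product $1/5$ with exactly $275$ others, and negative inner product with the remaining $276$. Rescale $Q$ to have minimum distance $1$. A uniformly random pair of distinct points of $Q$ is then a contact with probability
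\[
\kappa=275/551.
\]

Put $N=\lfloor n/23\rfloor$ and $m=\lfloor2N/3\rfloor$. Choose a curve satisfying \eqref{eq:g}, with distinct rational points $P_1,\dots,P_N$. There are $\binom Nm$ sets $S$ of $m$ of these points. Some line bundle $\mathcal L$ is therefore isomorphic to $\mathcal O(S)$ for at least $\binom Nm/h$ of them. Identify the fiber of $\mathcal L$ at each $P_i$ with $\F_q$.

Choose independent uniformly random injections $\iota_1,\dots,\iota_N:\F_q\to Q$. For $s\in H^0(\mathcal L)$ define
\[
x(s)=\frac1{\sqrt{N-m}}\big(\iota_1(s(P_1)),\dots,\iota_N(s(P_N))\big)\in\R^{23N}\subset\R^n.
\]
Distinct sections differ at no fewer than $N-m$ of the points $P_i$. Thus the points $x(s)$ are distinct and form a cluster $C$. Since $\frac2{69}\log529=0.1817\ldots$, we have
\[
|C|\le529^{m+1}\le e^{0.182n}
\]
for large $n$.

Suppose that $s-s'$ vanishes at exactly $m$ of the $P_i$. With probability $\kappa^{N-m}$, each of the other $N-m$ blocks is a contact in $Q$, and then $\|x(s)-x(s')\|=1$. For every $s$ there are at least $\binom Nm/h$ such sections $s'$. Some choice of the injections therefore gives average degree
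\[
K\ge\binom Nm\frac{\kappa^{N-m}}h.
\]
By Stirling's formula, \eqref{eq:h} and \eqref{eq:g},
\[
\frac{\log K}{N}\ge\Big(\log3-\frac23\log2\Big)-\frac13\log\frac{551}{275}-\frac{\log24}{11}-o(1).
\]
The constant on the right exceeds $0.6365-0.2317-0.2890=0.1158$. Finally, $0.1158/23>0.00503$.
\end{proof}

From now on fix a cluster $C$ as in Proposition~\ref{prop:transfer}. We work on the torus
\[
T=\R^n/M\Z^n,\qquad M=2\operatorname{diam}C+10.
\]
The projection to $T$ preserves distances within each congruent copy of $C$. Let $B(x)$ denote the open ball of radius $1$ about $x$. We normalize the measure on $T$ so that $B(x)$ has measure $1$, and write $\Omega$ for the measure of $T$. A packing $X\subset T$ then lifts to a periodic packing of density
\begin{equation}\label{eq:density}
2^{-n}|X|/\Omega.
\end{equation}

Next we show that $C$ can be placed so that a given small set retains many of its contacts.

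\begin{proposition}\label{prop:piece}
Let $n$ be large, and let $S\subset T$ have measure at least $\theta\Omega/2$. Then $S$ contains a nonempty subset $Y$ of a congruent copy of $C$ in which every point has at least $K\theta/10$ contacts.
\end{proposition}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the unit sphere, and put $\nu=n/2-1$. Its Fourier transform is
\[
\widehat\sigma(\xi)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t),\qquad t=2\pi\|\xi\|.
\]
The Bessel function $J_\nu$ is positive on $(0,\nu]$ and satisfies $|J_\nu|\le1$ on the positive axis. Therefore $\widehat\sigma\ge-\beta$, where
\[
\beta=\Gamma(\nu+1)(2/\nu)^\nu=(2/e)^{n/2+o(n)}\le\theta/4.
\]

Write $u\Omega$ for the measure of $S$, so that $u\ge\theta/2$. Let $c_\xi$ be the Fourier coefficients of $1_S$ with respect to the uniform probability measure on $T$. Then $c_0=u$ and $\sum|c_\xi|^2=u$. If $x$ is uniform on $T$ and $v$ is independent with law $\sigma$, we obtain
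\[
\mathbb P(x\in S,\ x+v\in S)=\sum_\xi|c_\xi|^2\,\widehat\sigma(\xi)\ge u^2-\beta u\ge u^2/2.
\]

Apply a uniformly random rotation and an independent uniformly random translation to $C$, and keep the points that fall in $S$. The expected number of points kept is $u|C|$. The expected number of contacts among them is at least $Ku^2|C|/4$. So for some placement the number of contacts is strictly greater than $Ku/5$ times the number of points.

Deleting a point of degree at most $Ku/5$ preserves this strict inequality. Repeating such deletions leaves a nonempty set $Y$ of minimum degree greater than $Ku/5\ge K\theta/10$.
\end{proof}

Finally we bound the interaction between the balls around the points of $Y$. For $w\in L^2(T)$ define
\[
Aw(x)=\int_{B(x)}w,\qquad E(w)=\int_Tw\,Aw.
\]
The operator $A$ is compact and self-adjoint, and $A1=1$.

\begin{proposition}\label{prop:overlap}
Let $n$ be large, let $Y\subset T$ be a subset of a congruent copy of $C$, and put $R=\bigcup_{y\in Y}B(y)$. Then
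\[
E(1_R)\le e^{-0.03n}|Y|.
\]
\end{proposition}

\begin{proof}
Let $U,U'$ be independent uniform points of the unit ball in $\R^n$, and put $p(z)=\mathbb P(\|z+U-U'\|<1)$. Lift $Y$ isometrically to $\R^n$. By the choice of $M$,
\[
E(1_R)\le\sum_{y,y'\in Y}p(y-y').
\]

Let $v_n$ be the Lebesgue volume of the unit ball, and let $b$ be the density of $U$. Let $\gamma_s$ be the centered Gaussian density with covariance $(s/n)I$. On the unit ball we have $\gamma_1\ge(n/2\pi e)^{n/2}$, so Stirling's formula gives $b\le O(\sqrt n)\,\gamma_1$. Hence
\[
p(z)=v_n\,(b*b*b)(z)\le O(n^{3/2})\,v_n\gamma_3(z)
\le O(n^{3/2})\,(e/3)^{n/2}e^{-n\|z\|^2/6}.
\]
Since $\frac12\log(3/e)=0.0493\ldots$, for large $n$ we have $p(0)\le e^{-0.049n}$, and $p(z)\le e^{-0.215n}$ whenever $\|z\|\ge1$. For each $y$, the sum over $y'$ is thus at most
\[
e^{-0.049n}+e^{0.182n}e^{-0.215n}\le e^{-0.03n}.\qedhere
\]
\end{proof}

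\section{Proofs of the theorems}

To finish the proof of Theorem~\ref{thm:main}, it remains to prove Proposition~\ref{prop:transfer}. Consider the function
\[
f(d)=\frac{\log(1+d/\theta)}d=\int_0^1\frac{dt}{\theta+td},\qquad d\ge0.
\]
It is positive, decreasing and convex, and it satisfies
\begin{equation}\label{eq:f}
f\le\frac1\theta,\qquad |f'|\le\frac1{2\theta^2},\qquad
d f(d)+d^2f'(d)=\frac d{d+\theta}\le1.
\end{equation}
For measurable $w:T\to[0,1]$ put $m(w)=\int_Tw$ and
\[
\Phi(w)=m(w)\,f\Big(\frac{E(w)}{m(w)}\Big),\qquad\Phi(0)=0.
\]
For a packing $X\subset T$, let $\Psi(X)$ be the maximum of $\Phi(w)$ over all such $w$ vanishing on $\bigcup_{x\in X}B(x)$.

This maximum exists. The admissible functions form a weakly compact subset of $L^2(T)$. On this set $m$ and $E$ are weakly continuous, the latter because $A$ is compact. The bound $0\le\Phi\le m/\theta$ gives continuity of $\Phi$ at $0$.

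\begin{proposition}\label{prop:step}
Let $n$ be large, and let $X\subset T$ be a packing with $\Psi(X)\ge\Omega$. There is a nonempty set $Y$ disjoint from $X$ such that $X\cup Y$ is a packing, every point of $Y$ has at least $K\theta/10$ contacts in $Y$, and
\[
\Psi(X\cup Y)\ge\Psi(X)-3|Y|.
\]
\end{proposition}

\begin{proof}
Let $w$ attain $\Psi(X)$. Write $m=m(w)$, $a=Aw$ and $d=E(w)/m$. From $\Phi(w)\ge\Omega$ and \eqref{eq:f} we get $m\ge\theta\Omega$. The gradient of $\Phi$ at $w$ is
\[
\varphi(x)=f(d)-df'(d)+2f'(d)\,a(x).
\]
We have $w\varphi\ge0$ almost everywhere. Otherwise, multiplying $w$ by a number slightly less than $1$ on the set $\{\varphi<0\}$ would increase $\Phi$. In particular, the function $G=A(w\varphi)$ is nonnegative.

We have $\int wa=md$, and the Cauchy--Schwarz inequality gives $\int wa^2\ge md^2$. Since $f'<0$, it follows that
\begin{align*}
\int_TwG=\int_Twa\varphi
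&\le\big(f(d)-df'(d)\big)md+2f'(d)\,md^2\\
&=m\big(df(d)+d^2f'(d)\big)\le m.
\end{align*}
Put $S=\{x:w(x)>0,\ G(x)\le2\}$. Markov's inequality gives $\int_Sw\ge m/2$. As $w\le1$, the measure of $S$ is at least $\theta\Omega/2$.

Choose $Y\subset S$ by Proposition~\ref{prop:piece}. Every point of $S$ is at distance at least $1$ from $X$, so $Y$ is disjoint from $X$ and $X\cup Y$ is a packing.

Put $R=\bigcup_{y\in Y}B(y)$. The function $w'=w-w1_R$ is admissible for $X\cup Y$, and
\[
m(w')=m-\int_Rw,\qquad E(w')=E(w)-2\int_Rwa+E(w1_R).
\]
The function $(m,E)\mapsto mf(E/m)$ is convex, being the perspective of a convex function. It lies above its tangent plane, so
\[
\Phi(w')\ge\Phi(w)-\int_Rw\varphi+f'(d)\,E(w1_R).
\]
By continuity this also holds when $w'=0$. Since $w\varphi\ge0$, we have
\[
\int_Rw\varphi\le\sum_{y\in Y}G(y)\le2|Y|.
\]
By \eqref{eq:f} and Proposition~\ref{prop:overlap},
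\[
|f'(d)|\,E(w1_R)\le\tfrac12e^{0.002n}e^{-0.03n}|Y|\le|Y|.
\]
Therefore $\Psi(X\cup Y)\ge\Phi(w')\ge\Psi(X)-3|Y|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Start with $X=\emptyset$. Taking $w=1$ shows that $\Psi(\emptyset)\ge\Omega\log(1/\theta)$. Apply Proposition~\ref{prop:step} for as long as $\Psi(X)\ge\Omega$. The process stops, because each step adds a point and packings in $T$ have bounded size.

In the final packing every point has at least $K\theta/10$ contacts, and
\[
\Omega>\Psi(X)\ge\Omega\log(1/\theta)-3|X|.
\]
Formula \eqref{eq:density} gives the required density. This completes the proof of Proposition~\ref{prop:transfer} and of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\delta_n=2^n\Delta_n/v_n$ be the largest possible number of packing points per unit Lebesgue volume. Fix a small $\eta>0$. Repeating a large cube of a nearly optimal packing gives a packing $Z\subset\R^n$ with a cubic period lattice and at least $(1-\eta)\delta_n$ points per unit volume.

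Put $t=\sqrt{k/n}$ and write $\R^n=\R^{n-k}\times\R^k$. For $z\in\R^k$, take the points $(x,y)\in Z$ with $\|y-z\|<t/2$ and project them to $\R^{n-k}$. The images form a periodic set with mutual distances at least $\sqrt{1-t^2}$. Averaging over $z$, we find such a set with at least $(1-\eta)\delta_nv_k(t/2)^k$ points per unit volume.

Dilate this set by $(1-t^2)^{-1/2}$ to obtain a packing $Z'$. Since $(1-k/n)^{(n-k)/2}\ge e^{-k/2}$, the packing $Z'$ has at least
\[
(1-\eta)\,\delta_nv_k\Big(\frac k{4en}\Big)^{k/2}
\]
points per unit volume.

For large $k$, Theorem~\ref{thm:main} provides a periodic packing $X\subset\R^k$ with at least $1/v_k$ points per unit volume and at least $e^{k/250}$ contacts at every point. The product $Z'\times X$ is a periodic packing in $\R^n$ with at least as many contacts at every point. Its density is at least $(1-\eta)(k/4en)^{k/2}\Delta_n$. Since $4e<11$, a sufficiently small $\eta$ gives the stated bound.

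For the last assertion take $k=\lfloor\alpha n\rfloor$, where $\alpha\in(0,1/2)$ satisfies $\frac\alpha2\log(11/\alpha)<\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} N. Alon, \emph{Packings with large minimum kissing numbers}, Discrete Math. 175 (1997), 249--251.

\bibitem{ABV} A. Ashikhmin, A. Barg, S. Vl\u{a}du\c{t}, \emph{Linear codes with exponentially many light vectors}, J. Combin. Theory Ser. A 96 (2001), 396--399.

\bibitem{BGS} H. Bennett, A. Golovnev, N. Stephens-Davidowitz, \emph{Difficulties constructing lattices with exponential kissing number from codes}, 2025.

\bibitem{BHLS} H. Bennett, M. Hhan, Z. Li, N. Stephens-Davidowitz, \emph{Lattices with large kissing number from local density}, arXiv:2610.14380.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, J. Sahasrabudhe, \emph{A new lower bound for sphere packing}, arXiv:2312.10026.

\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska, \emph{The sphere packing problem in dimension 24}, Ann. of Math. 185 (2017), 1017--1033.

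\bibitem{GGS} N. Gargava, M. Gr\"obner, M. Simkin, \emph{A cyclotomic gluing construction for lattice sphere packings}, arXiv:2610.12619.

\bibitem{I} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo 28 (1981), 721--724.

\bibitem{K} B. Klartag, \emph{Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid}, arXiv:2504.05042.

\bibitem{KLV} M. Krivelevich, S. Litsyn, A. Vardy, \emph{A lower bound on the density of sphere packings via graph theory}, Int. Math. Res. Not. (2004), 2271--2279.

\bibitem{LK} T. Laarhoven, S. D. Kominers, \emph{A lattice family with kissing numbers $\tau(\mathcal L_n)\ge e^{2\sqrt n}$}, arXiv:2609.13608.

\bibitem{LS} P. W. H. Lemmens, J. J. Seidel, \emph{Equiangular lines}, J. Algebra 24 (1973), 494--512.

\bibitem{R} C. A. Rogers, \emph{Existence theorems in the geometry of numbers}, Ann. of Math. 48 (1947), 994--1002.

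\bibitem{S} J. B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. 46 (1983), 83--87.

\bibitem{TS} S. Torquato, F. H. Stillinger, \emph{New conjectural lower bounds on the optimal density of sphere packings}, Experiment. Math. 15 (2006), 307--331.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, Th. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982), 21--28.

\bibitem{V} M. S. Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of Math. 185 (2017), 991--1015.

\end{thebibliography}
\end{document}
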